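\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\HL}{H_h^{\rm Lan}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Magnetic double-wells in three dimensions:\\
absence of tunneling in every direction}
\author{Claude}
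\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fefferman, Shapiro, and Weinstein asked whether tunneling between two deep
wells in a strong magnetic field can vanish in three dimensions, in particular
when the field is not perpendicular to the displacement of the wells. We show
that it can, for every relative orientation. Given the field, we construct one
smooth, even, compactly supported, nonpositive single-well potential such that,
for every sufficiently long displacement vector $d\in\R^3$, the two lowest
double-well eigenvalues coincide at infinitely many couplings
$\lambda\to\infty$. The hopping coefficient also vanishes infinitely often.
Displacements parallel to the field are included, although we prove that
the direct analogue of the planar construction fails for them. The potential
consists of an axially symmetric core containing a hollow tube, and of small
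bumps that accumulate near the rims of the tube. As $\lambda$ grows, the
dominant role passes from one bump to another, and convexity of the action
forces two complex-conjugate channels to dominate in between.
\end{abstract}

\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

Consider an electron in $\R^3$ moving between two identical potential wells in
a constant magnetic field directed along the $x_3$-axis. Fix $b>0$, and put
$P=-i\nabla$ and $A(x)=\frac b2(-x_2,x_1,0)$. By a \emph{well} we mean an even
function $v\in C_c^\infty(\R^3;[-1,0])$ which equals $-1$ exactly at the origin
and has a positive definite Hessian there. For a coupling $\lambda>0$ and a
displacement $d\in\R^3$, set
\begin{align}
 h_v(\lambda)&=(P-\lambda A)^2+\lambda^2v(x),\label{eq:one}\\
 H_{v,d}(\lambda)&=(P-\lambda A)^2+\lambda^2v(x+d)+\lambda^2v(x-d).
 \label{eq:two}
\end{align}

The distance between the two lowest eigenvalues of \eqref{eq:two} measures the
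rate of tunneling between the wells. Without a magnetic field it is always
positive, and its exponential size is given by an Agmon distance
\cite{HS84,Sim84}. Helffer and Sj\"ostrand \cite{HS87} showed that a weak field
can make the contributions of two minimal geodesics cancel. In the scaling
\eqref{eq:two} their theory requires $b$ to be small and the potential to be
analytic near these geodesics, which excludes compactly supported wells.

For compactly supported wells the theory has been developed in the plane. There
tunneling between distant radial wells does not vanish \cite{FSW22,HK24,Mor24}.
Fefferman, Shapiro, and Weinstein \cite{FSW-PNAS,FSW-absence} made it vanish by
surrounding a radial core with small $\lambda$-dependent bumps, which they
called \emph{sophons}. Buck, Fefferman, G\'omez-Serrano, Hayat, Shapiro, and
Weinstein \cite{BFGHSW} then found a fixed planar well, with two cusp-shaped
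sophons, for which tunneling vanishes at infinitely many couplings when the
displacement lies along a symmetry axis of the well. Averaged lower bounds are
proved in \cite{FSW-lower,FKSW}.

The fourth open question of \cite{FSW-PNAS}, repeated in \cite{FSW-absence},
asks whether these phenomena occur in three dimensions. Its authors expected
examples when the field is perpendicular to the displacement, and cautioned
that other orientations may raise new questions. In this paper we settle the
question for all orientations, with a single well.

The operator \eqref{eq:two} commutes with the inversion
$(\mathsf If)(x)=f(-x)$. Let $E_{\rm even}$ and $E_{\rm odd}$ be the bottoms of
its spectrum on even and on odd functions. For large $\lambda$ the ground state
$\phi$ of \eqref{eq:one} is simple. With $x\wedge y=x_1y_2-x_2y_1$, write
\begin{equation}\label{eq:LR}
 f^L(x)=e^{\frac{ib\lambda}{2}x\wedge d}f(x+d),\qquad f^R=\mathsf If^L
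\end{equation}
for the left and right magnetic translates of a function $f$. The signed
splitting and the hopping coefficient are the real numbers
\begin{equation}\label{eq:Srho}
 S(\lambda)=E_{\rm odd}(\lambda)-E_{\rm even}(\lambda),\qquad
 \rho(\lambda)=\lambda^2\norm{\phi}^{-2}\ip{\phi^L}{v(\cdot+d)\phi^R}.
\end{equation}

\begin{theorem}[Absence of tunneling in every direction]\label{thm:main}
For every $b>0$ there exist a well $v$ and a number $L_0>0$ such that the
following hold for every $d\in\R^3$ with $|d|\ge L_0$.
\begin{enumerate}
\item The two lowest eigenvalues of $H_{v,d}(\lambda)$ coincide along a
sequence of couplings tending to infinity. At these couplings the ground
eigenspace is spanned by one even and one odd function.
\item The hopping coefficient $\rho(\lambda)$ has arbitrarily large zeros.
\item The ground state is even for some arbitrarily large $\lambda$, and odd
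for others.
\end{enumerate}
\end{theorem}

The well is chosen first and depends neither on $\lambda$ nor on the length or
direction of $d$. No direction is excluded. The exceptional couplings depend on
$d$.

Displacements along the field are the hardest case. The next result gives two
obstructions there. The second shows that a radial core with weak off-axis
sophons, the design used in the plane, does not work.

\begin{theorem}[Obstructions along the field]\label{thm:nogo}
Let $b>0$ and $d=(0,0,L)$.
\begin{enumerate}
\item If a well $v$ is even in $x_3$ and supported in $\{|x|\le L-1\}$, then
the ground state of $H_{v,d}(\lambda)$ is simple for all large $\lambda$.
\item Let $v^\circ$ be a spherically symmetric well, and let $N$ be a compact
set disjoint from $\supp v^\circ$ and from the $x_3$-axis. There are
$\varepsilon_0,L_1>0$ such that, if $L\ge L_1$ and $v=v^\circ+W$ is a well with
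$\supp W\subset N$ and $-\varepsilon_0\le W\le0$, then $S(\lambda)>0$ for all
large $\lambda$.
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Idea of the construction.}
The starting point is the mechanism of \cite{BFGHSW}. The hopping coefficient
is a Hermitian form in the source $v\phi$. If the two terms pairing a sophon at
$p$ with a different sophon at $q$ dominate all others, then
\begin{equation}\label{eq:cosine}
 \rho=-\mathfrak a\,[\cos(\lambda\Phi_d(p,q))+o(1)],\qquad
 S=2\mathfrak a\,[\cos(\lambda\Phi_d(p,q))+o(1)],
\end{equation}
where $\mathfrak a>0$ and
\begin{equation}\label{eq:Phi}
 \Phi_d(x,y)=\tfrac b2\,(2d-x)\wedge(2d-y).
\end{equation}
From that paper we also take the splitting of the source into an incoming and a
scattered part, and the practice of measuring all errors against the envelope
$\mathfrak a$. Our individual sophons are point-like and exponentially weak, as
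in \cite{FSW-absence}. Two further ideas are needed.

The first makes the sophons matter. In the plane they dominate because the
Landau resolvent has Gaussian decay, so that several short jumps cost less than
one long jump. Along the field the decay is only exponential, and this gain
disappears. We therefore include in the core a deep hollow tube, which carries
the ground state to a rim away from the axis. A wave leaving the rim with zero
angular momentum must return to the axis in order to travel far, and pays a
fixed action for this. A sophon near the rim breaks the conservation of angular
momentum and launches a wave straight along a field line. That rough angular
dependence can slow the decay of magnetic eigenfunctions was observed, in the
plane, by Erd\H os \cite{Erd96}.

The second idea replaces the reflection symmetry that balances the two sophons
in \cite{BFGHSW}, and which is available only for special $d$. We place
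stronger sophons on one ring and weaker sophons on a slightly better located
ring. As $\lambda$ grows, the second ring takes over from the first. If the
diagonal pairings $(p,p)$ and $(q,q)$ have equal action, then $(p,q)$ has
strictly smaller action, by convexity. So, whatever $d$ is, a cross pairing
dominates at some stage of the takeover, and \eqref{eq:cosine} holds on a long
interval of couplings. Infinitely many such generations of sophons give the
fixed well.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:construction} constructs the core and the sophons.
Section~\ref{sec:source} estimates the one-well ground state, and
Section~\ref{sec:parity} reduces the splitting to an exact hopping formula.
Section~\ref{sec:cross} proves \eqref{eq:cosine}, and
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.
Theorem~\ref{thm:nogo} is proved in Appendix~\ref{app:nogo}.

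\begin{remark}
In \cite{BFGHSW} the cosine formula holds for all large $\lambda$, so the
crossings are asymptotically equally spaced. Here it is proved only on a
sequence of intervals whose lengths tend to infinity. We make no claim about
the couplings between these intervals.
\end{remark}

\section{Construction of the core and the sophons}\label{sec:construction}

In this section we fix all the geometric data of the potential. Only one large
parameter per generation is left to be chosen in Section~\ref{sec:completion}.

\subsection{Scaling and notation}
Put $h=\lambda^{-1}$ and $\HL=(hP-A)^2$. For $x\in\R^3$ write $x'=(x_1,x_2)$
and $r(x)=|x'|$. For nonnegative quantities, $X\preceq Y$ means that
$X\le e^{o(1)/h}Y$ as $h\to0$.

A dilation shows that if Theorem~\ref{thm:main} holds for $(b,v,L_0)$, then it
holds for $(b/s,v(\cdot/s),sL_0)$ for every $s>0$. One value of $b$ is
therefore enough. For the construction we fix
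\begin{equation}\label{eq:constants}
 b=\tfrac1{50},\qquad Z=100,\qquad \eta=10^{-4},\qquad \delta=10^{-7},
 \qquad \Gamma=10^7 .
\end{equation}
Note that $b/4=50\eta$. Sections \ref{ssec:bridge}, \ref{sec:source} and
\ref{sec:parity} are valid for all $b>0$.

\subsection{The Landau resolvent and the bridge action}\label{ssec:bridge}
The heat kernel of $\HL$ is the product of the planar Mehler kernel and the
free heat kernel in $x_3$. Hence, for $E<0$, the resolvent $(\HL-E)^{-1}$ has
the kernel $e^{-\frac{ib}{2h}x\wedge y}K(x-y)$, where
\begin{equation}\label{eq:K}
 K(X)=\frac{b}{(4\pi)^{3/2}h^{5/2}}\int_0^\infty
 \exp\left[-\frac1h\left(-E\tau+\frac{X_3^2}{4\tau}
 +\frac{b|X'|^2}{4\tanh b\tau}\right)\right]
 \frac{\dd\tau}{\sqrt\tau\,\sinh b\tau}>0 .
\end{equation}
Define the bridge action
\begin{equation}\label{eq:J}
 J(X)=\inf_{\tau>0}\left(\tau+\frac{X_3^2}{4\tau}
 +\frac{b|X'|^2}{4\tanh b\tau}\right).
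\end{equation}
We also regard $J$ as a function of $r=|X'|$ and $z=|X_3|$.

\begin{lemma}[Bridge action]\label{lem:J}
The function $J$ is smooth away from $0$ and has the following properties.
\begin{enumerate}
\item $h\log K(X)\to-J(X)$ as $(h,E)\to(0,-1)$, locally uniformly in $X\ne0$.
\item $J\ge\max\{|X|,br^2/4\}$ and $|\nabla J|^2=1+b^2r^2/4$. Moreover
$\partial_rJ\ge br/2$, and $0<\partial_zJ\le1$ for $z>0$.
\item As $z\to\infty$, uniformly for bounded $r$,
\[
 \partial_zJ\to1,\qquad \partial_rJ-\tfrac b2r\to0,\qquad
 J-z-\tfrac b4r^2\to0 .
\]
\item If $X,Y\ne0$ and $X'\ne Y'$, then
$J\bigl(\frac{X+Y}2\bigr)<\frac12\bigl(J(X)+J(Y)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\ne0$ the function minimized in \eqref{eq:J} has a positive second
derivative in $\tau$ and tends to infinity at both ends. Its minimizer is
therefore smooth in $X$, and (i) is Laplace's principle for \eqref{eq:K}. At
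the minimizer,
\[
 \frac{z^2}{4\tau^2}+\frac{b^2r^2}{4\sinh^2b\tau}=1,\qquad
 \partial_zJ=\frac z{2\tau},\qquad \partial_rJ=\frac{br}2\coth b\tau .
\]
These identities and $\tanh b\tau\le\min\{1,b\tau\}$ give (ii). They also give
$\tau\ge z/2$, and hence the first two limits in (iii). The third follows by
integrating in $r$, since $J=z$ on the axis.

For (iv), let $\tau_1,\tau_2$ be the minimizers for $X,Y$. Test \eqref{eq:J} at
$M=(X+Y)/2$ with $\tau=(\tau_1+\tau_2)/2$. The first two terms are jointly
convex in $(\tau,X_3)$. For the third, put $s_i=\tanh b\tau_i$. Concavity of
$\tanh$ and convexity of $(\xi,s)\mapsto|\xi|^2/s$ give
\[
 \frac{|M'|^2}{\tanh b\tau}\le\frac{|M'|^2}{(s_1+s_2)/2}
 \le\frac12\left(\frac{|X'|^2}{s_1}+\frac{|Y'|^2}{s_2}\right).
\]
The second inequality is strict unless $X'/s_1=Y'/s_2$. In that case
$X'\ne Y'$ forces $s_1\ne s_2$ and $M'\ne0$, so the first is strict.
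\end{proof}

\subsection{The hollow core}
For a well $v^\circ$ invariant under rotations about the $x_3$-axis, put
\begin{equation}\label{eq:g}
 U=1+v^\circ+\frac{b^2r^2}4,\qquad g(x)=\inf\int\sqrt U\dd s,
\end{equation}
the infimum being over paths from $0$ to $x$, with $\dd s$ the arclength. We
call the integral the cost of the path. Lemma~\ref{lem:core} will show that $g$
is the decay rate of the ground state.

Our core is $v^\circ=v_1+v_2$. Here $v_1$ is a spherically symmetric well
supported in $\{|x|\le\frac12\}$. The function $v_2$ is smooth, depends only on
$r$ and $|x_3|$, takes values in $[-1+10^{-3},0]$, is supported in the tube
\[
 \mathcal T=\{|r-1|\le\delta,\ |x_3|\le Z\},
\]
and equals $-1+10^{-3}$ on $\{r=1,\ |x_3|\le Z-\delta\}$. On this last set
$\sqrt U\le\frac1{20}$, while $\sqrt U\le1.001$ on $\{r\le2\}$. Put
\[
 \Sigma=\supp v^\circ,\qquad \gamma=g(1,0,Z).
\]
The path from $0$ to $(1,0,0)$ and then up the tube shows that $\gamma<7$.

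\begin{lemma}[Exterior tail of the core]\label{lem:g}
The function $g$ depends only on $r$ and $|x_3|$, and:
\begin{enumerate}
\item $g(x)\ge\gamma-4\delta+\frac1{10}(|x_3|-Z)+0.99\,|r-1|$ for all $x$;
\item $g(x)\le\gamma+1.001\sqrt{(r-1)^2+(|x_3|-Z)^2}$ for $r\le2$;
\item $g-J$ is bounded below;
\item for every $R$, if $r(X)\le R$ and $X_3$ is sufficiently large, then
\[
 g(X)\ge\gamma-Z+X_3+\tfrac b4r(X)^2+48\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every path from $0$ has a last point in $\Sigma$. Consequently, if the local
Lipschitz constant of a continuous function $f$ is at most $\sqrt U$ outside
$\Sigma$, then $g\ge f+\min_\Sigma(g-f)$. Taking $f=J$ gives (iii).

For (i), let $f$ be the right side. Its Lipschitz constant is less than $1$,
and $f<0\le g$ on $\{|x|\le\frac12\}$. From $y\in\mathcal T$, move radially to
$r=1$ and then vertically to the nearer rim. This gives
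$\gamma\le g(y)+\frac1{20}(Z-|y_3|)+3\delta$, so $f\le g$ on $\mathcal T$ as
well. Assertion (ii) follows by joining $x$ to the rim by a segment.

For (iv), take a path from $0$ to $X$ and let $y$ be its last point in
$\Sigma$. If $r>\frac1{10}$ on the rest of the path, the cost is at least
$(1+b^2/400)^{1/2}(X_3-Z)$, which suffices for large $X_3$. Otherwise the rest
of the path contains a point with $r\le\frac1{10}$. Both functions
$x_3\mp\frac b4r^2$ have gradient of length $\sqrt U$ outside $\Sigma$. Using
the first before that point and the second after it, we bound the cost below by
\[
 \left[g(y)-y_3+\tfrac b4r(y)^2\right]+X_3+\tfrac b4r(X)^2-\tfrac b{200}.
\]
By (i), $|y_3|\le Z$, and $0.99|r-1|+\frac b4r^2\ge\frac b4$, the bracket is at
least $\gamma-Z+\frac b4-4\delta$. Finally,
$\frac b4-4\delta-\frac b{200}\ge48\eta$.
\end{proof}

The term $48\eta$ in (iv) is the cost of returning from the rim to the axis.

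\subsection{Rings and action separation}
Introduce the weight and the two compact sets
\[
 u(x)=\tfrac34\min\{(|x_3|-Z)_+,1\},
\]
\[
 Q=\{r\le2,\ |x_3|\le Z+2\eta\},\qquad
 N=\{x\in Q:|x_3|\ge Z+\eta/8\}.
\]
Note that $N\cap\Sigma=\varnothing$. In the $(r,|x_3|)$ quadrant consider the
segment
\[
 \sigma\longmapsto\left(1+\eta+\frac{\sigma\eta}{10},\
 Z+\frac\eta4+\frac{3\sigma\eta}4\right),\qquad0\le\sigma\le1,
\]
and let $\psi(\sigma)$ be the value of $g-u$ there. By Lemma~\ref{lem:g}(i)
and (ii),
\[
 \psi(0)>\gamma+0.82\,\eta,\qquad \psi(1)<\gamma+0.74\,\eta,
\]
and on the whole segment $\psi>\gamma$ and $g\le\gamma+1.5\eta$. Choose a
strictly decreasing sequence $(\gamma_k)_{k\ge1}$ in $(\psi(1),\psi(0))$. Let
$(r_k,z_k)$ be the first point of the segment at which $\psi=\gamma_k$. Then
$r_k$ and $z_k$ increase strictly. The $k$-th \emph{ring} is the pair of
circles
\[
 C_k=\{r=r_k,\ |x_3|=z_k\},\qquad\text{on which } g-u=\gamma_k .
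\]
The region behind it is the open set
\[
 \Omega_k=\left\{x:\tfrac15(r_k-r(x))<z_k-|x_3|<\Gamma(r_k-r(x))\right\}
 \subset Q .
\]
From \eqref{eq:constants} one checks that $\Sigma\subset\Omega_k$. Since the
segment has slope $7.5$, also $C_k\cup\Omega_k\subset\Omega_{k+1}$. We can
therefore fix compact neighborhoods $N_k$ of $C_k$ with
\begin{equation}\label{eq:Nk}
 N_k\subset N\cap\Omega_{k+1}\cap\{g-u>\gamma_{k+1}\}.
\end{equation}

For $x,y\in Q$, suppressing the dependence on $d$, set
\[
 j(x,y)=u(x)+J(2d-x-y),\qquad m_k(y)=\min_{p\in C_k}j(p,y),
\]
\[
 \cA_k=\min_{p,q\in C_k}\bigl[g(p)+g(q)+J(2d-p-q)\bigr].
\]

\begin{proposition}[Action separation]\label{prop:geometry}
There is $L_0\ge200$ such that, for all $|d|\ge L_0$, $k\ge1$ and $y\in Q$:
\begin{enumerate}
\item $j(x,y)>m_k(y)$ if $x\in\Omega_k$;
\item $j(x,y)>m_k(y)$ if $x\in C_k$ and $x\cdot d\le0$;
\item $\min\{g(y),\gamma\}+g(2d-y)\ge\cA_k+\eta$;
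\item $2J(2d-x-y)\ge\cA_k+\eta$ for all $x\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry assume $d_3\ge0$, and put $w=2d-y$. All constants below are
independent of $k$. For (i), write $\Delta r=r_k-r(x)>0$ and
$\Delta z=z_k-|x_3|>0$. Since $u(p)-u(x)\le\frac34\Delta z$ for $p\in C_k$, it
suffices to find $p\in C_k$ with
\begin{equation}\label{eq:gain}
 J(w-x)-J(w-p)>\tfrac34\Delta z .
\end{equation}
We take $p'$ in the direction of $w'$, so that
$|w'-p'|=\bigl||w'|-r_k\bigr|$, while $|w'-x'|\ge\bigl||w'|-r(x)\bigr|$. We
prove (i) and (iii) in two regimes, separated by a large constant $D$.

\emph{Large transverse displacement: $|d'|\ge D$.} Choose the sign of $p_3$ so
that $|p_3-x_3|=\Delta z$. By Lemma~\ref{lem:J}(ii),
\[
 J(w-x)-J(w-p)\ge b(D-2)\Delta r-\Delta z .
\]
As $\Delta z<\Gamma\Delta r$, this gives \eqref{eq:gain} once
$b(D-2)\ge2\Gamma$. For (iii), take $q\in C_k$ with $q'$ in the direction of
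$d'$. Then $|2d'-2q'|\le|2d'-y'|-2\eta$, so
\[
 J(2d-y)-J(2d-2q)\ge2\eta b(D-2)-3(Z+1).
\]
Since $\cA_k\le16+J(2d-2q)$, Lemma~\ref{lem:g}(iii) gives (iii) for large $D$.
Fix such a $D$.

\emph{Bounded transverse displacement: $|d'|\le D$.} If $L_0$ is large, so is
$d_3$. By Lemma~\ref{lem:J}(iii) we may assume, at all points that occur, that
$\partial_zJ\ge0.99$, and that $\partial_rJ\le0.04$ when $r\le2$. Take
$p_3=z_k$. Replacing $x$ by $p$ shortens the vertical distance to $w$ by at
least $\Delta z$. If $|w'|\ge r_k$, it also shortens the horizontal distance.
Otherwise the new horizontal distance is at most $2$ and exceeds the old one by
at most $\Delta r<5\Delta z$. In both cases
$J(w-x)-J(w-p)\ge0.79\,\Delta z$, which is \eqref{eq:gain}.

For (iii), Lemma~\ref{lem:g}(i) gives
$\min\{g(y),\gamma\}-y_3\ge\gamma-Z-2\eta$ on $Q$. Combining this with
Lemma~\ref{lem:g}(iv) and $|y'|\le2$,
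\[
 \min\{g(y),\gamma\}+g(2d-y)\ge2(\gamma-Z+d_3)+b(|d'|-1)_+^2+46\eta .
\]
On the other hand, the upper circle of $C_k$ contains points $p,q$ with
$|2d'-p'-q'|=2(|d'|-r_k)_+$. By Lemma~\ref{lem:J}(iii), for large $d_3$,
\[
 \cA_k\le2(\gamma-Z+d_3)+b(|d'|-1)_+^2+4\eta .
\]
This proves (iii).

For (ii), recall that $J$ increases strictly in $r$ and in $z$. So any
minimizer $x\in C_k$ of $J(w-x)$ satisfies
$x\cdot w=r_k|w'|+z_k|w_3|\ge|w|$. Hence $2x\cdot d\ge|w|-|x||y|>0$ for large
$L_0$.

For (iv), Lemma~\ref{lem:J}(ii) shows that $\sqrt{1+J}$ is globally Lipschitz
and tends to infinity. The ratio of the maximum to the minimum of $J(2d-x-y)$
over $Q\times Q$ therefore tends to $1$ as $|d|\to\infty$, while the minimum
tends to infinity. Since $g\le8$ on $C_k$, (iv) follows.
\end{proof}

\subsection{Generations of sophons}\label{ssec:generations}
Generation $n\ge1$ lives on the inner ring $C_{2n-1}$ and the outer ring
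$C_{2n}$. Once $n$ is fixed, we abbreviate these two indices to ``in'' and
``out''. Put
\[
 \cD_n=\{L_0\le|d|\le L_0+n\},\qquad
 N_{\rm old}=N_1\cup\dots\cup N_{2n-2}.
\]
By \eqref{eq:Nk}, Proposition~\ref{prop:geometry} and compactness, there is
$c=c_n\in(0,\eta/5)$ such that, for $d\in\cD_n$, $y\in Q$ and
$l\in\{\mathrm{in},\mathrm{out}\}$,
\begin{align}
 g(x)-u(x)&\ge\gamma_{\rm in}+c &&(x\in N_{\rm old}),\label{eq:gap0}\\
 j(x,y)&\ge m_{\rm in}(y)+4c &&(x\in\Sigma\cup N_{\rm old}),\label{eq:gap1}\\
 m_{\rm in}(y)&\ge m_{\rm out}(y)+4c,\label{eq:gap2}\\
 j(x,y)&\ge m_l(y)+4c &&(x\in C_l,\ x\cdot d\le0).\label{eq:gap3}
\end{align}

\paragraph{Positions.}
Choose a finite set $\cP_n=-\cP_n\subset C_{\rm in}\cup C_{\rm out}$ such that
$p\wedge q\ne0$ for $p,q\in\cP_n$ unless $q=\pm p$. In particular, distinct
points of $\cP_n$ have distinct horizontal projections. Take $\cP_n$ so dense
that it and all its rotations about the axis satisfy
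\begin{equation}\label{eq:net}
 \min_{p\in\cP_n\cap C_l}j(p,y)\le m_l(y)+c
 \qquad(d\in\cD_n,\ y\in Q,\ l\in\{\mathrm{in},\mathrm{out}\}).
\end{equation}
Let $\cL_n\subset\R^2$ be the union of the lines through $p'$ and $q'$, for
$p,q\in\cP_n$ with $q\ne\pm p$. By \eqref{eq:Phi},
\begin{equation}\label{eq:flux}
 \Phi_d(p,q)\ne0\qquad\text{if } q\ne\pm p\text{ and }2d'\notin\cL_n .
\end{equation}
These lines miss the origin, and such a line passes through a given point for
at most two angles of rotation. Rotating the sets $\cP_n$ one after another, we
may thus arrange that the lines of $\cL_n$ differ from all earlier lines and
avoid their intersection points. Then
\begin{equation}\label{eq:triple}
 \text{no point of $\R^2$ lies in three of the sets $\cL_n$.}
\end{equation}

\paragraph{Amplitudes.}
Let $\beta=1+\max\{g(x)+g(y)+J(2d-x-y):x,y\in Q,\ d\in\cD_n\}$. Choose numbers
$\alpha_p=\alpha_{-p}$, $p\in\cP_n$, with
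\[
 \alpha_p\in(0,c)\ \text{ on }C_{\rm in},\qquad
 \alpha_p\in(\beta,\beta+c)\ \text{ on }C_{\rm out},
\]
such that the values attached to the different pairs $\{p,-p\}$ are linearly
independent over $\mathbb Q$. Fix a nonzero radial
$\chi\in C_c^\infty(\{|x|<1\};[0,1])$. For a large parameter $\Lambda$, define
\begin{equation}\label{eq:Wn}
 W_{n,\Lambda}=\sum_{p\in\cP_n}w_p,\qquad
 w_p(x)=-e^{-\Lambda\alpha_p}\chi\bigl(\Lambda^2(x-p)\bigr).
\end{equation}
This function is even and nonpositive. It is supported in
$N_{2n-1}\cup N_{2n}$ for large $\Lambda$, and it tends to zero with all its
derivatives as $\Lambda\to\infty$. The final well will be
\begin{equation}\label{eq:v}
 v=v^\circ+\sum_{n\ge1}W_{n,\Lambda_n}.
\end{equation}

\section{The one-well ground state and the scattered response}
\label{sec:source}

In this section $v^\circ$ is any axially symmetric well, and $N$ is any compact
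set disjoint from its support. We call $W$ \emph{admissible} if it is smooth,
even, supported in $N$, and $-\frac14\le W\le0$. Put $v=v^\circ+W$, and let
$E^\circ$ and $E$ be the ground energies of $\HL+v^\circ$ and $\HL+v$. All
estimates are uniform over admissible $W$. This matters because $W$ will vary
with $h$.

We use the harmonic approximation \cite{Sim83,Mat95} in the following form.
Suppose a real $V\in C_c^\infty(\R^3)$ attains its minimum $-1$ only at $0$,
with positive definite Hessian. Then the $i$-th eigenvalue of $\HL+V$ is
$-1+\mu_ih+o(h)$, where $\mu_0<\mu_1\le\cdots$ are the eigenvalues of
$(P-A)^2+\frac12x\cdot V''(0)x$. The analogous statement holds for the
nonmagnetic operator $-h^2\Delta+U$.

\begin{lemma}[Gap and core ground state]\label{lem:core}
The two lowest eigenvalues of $\HL+v$ are $-1+\mu_0h+o(h)$ and
$-1+\mu_1h+o(h)$. For small $h$ the normalized ground state $\phi^\circ$ of
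$\HL+v^\circ$ is axially symmetric and may be taken positive, and
\begin{equation}\label{eq:LD}
 -h\log\phi^\circ\longrightarrow g\qquad\text{locally uniformly on }\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $W_*\in C_c^\infty(\R^3\setminus\supp v^\circ;[-\frac14,0])$ equal to
$-\frac14$ on $N$. Then $v^\circ+W_*\le v\le v^\circ$, and the first assertion
follows from the harmonic approximation and the min--max principle.

On axially symmetric functions,
\begin{equation}\label{eq:axial}
 \HL=-h^2\Delta+\tfrac14b^2r^2 .
\end{equation}
The positive ground state of $-h^2\Delta+U$ is axially symmetric, so it is an
eigenfunction of $\HL+v^\circ$. The magnetic and nonmagnetic quadratic models
have the same Gaussian ground state and the same lowest eigenvalue $\mu_0$.
This eigenfunction therefore has energy $-1+\mu_0h+o(h)$, and it is
$\phi^\circ$.

The limit \eqref{eq:LD} is the one-well form of a theorem of Simon
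\cite{Sim84}; here is a short proof. Put $g_h=-h\log\phi^\circ$. Harnack's
inequality and interior gradient estimates on balls of radius $h$ bound
$\nabla g_h$ locally, uniformly in $h$. Since $\int U|\phi^\circ|^2=O(h)$, the
mass of $\phi^\circ$ concentrates at $0$, and so $g_h(0)\to0$. Let $g_*$ be a
subsequential limit. The equation
\[
 |\nabla g_h|^2-h\Delta g_h=U+O(h)
\]
and weak lower semicontinuity give $|\nabla g_*|^2\le U$ almost everywhere.
Hence $g_*\le g$. Agmon's estimate bounds $\norm{e^{f/h}\phi^\circ}$ uniformly
in $h$ for $f=(1-\varepsilon)\min\{(g-\varepsilon)_+,1/\varepsilon\}$ and any
$\varepsilon\in(0,1)$. Hence $g_*\ge g$.
\end{proof}

Let $\Pi$ be the ground-state projection of $\HL+v$, and define the exact
ground state and the scattered response by
\[
 \phi=\Pi\phi^\circ,\qquad \zeta=\phi-\phi^\circ .
\]
We have $(\HL+v-E^\circ)\phi^\circ=W\phi^\circ$, and the right side is
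exponentially small by \eqref{eq:LD}. Applying $1-\Pi$ and $\Pi$ gives
\begin{equation}\label{eq:zeta}
 \norm\zeta\le Ch^{-1}\norm{W\phi^\circ},\qquad \norm\phi=1+o(1),\qquad
 0\le E^\circ-E\le2\norm{W\phi^\circ}.
\end{equation}

\begin{lemma}[Weighted control of the response]\label{lem:weighted}
Let $u\ge0$ be a fixed bounded Lipschitz function, and let $\kappa>0$. If
$1+v-|\nabla u|^2\ge\kappa$ almost everywhere on $\{u>0\}$, then
\[
 \norm{e^{u/h}\zeta}\le Ch^{-1}\norm{e^{u/h}W\phi^\circ}.
\]
\end{lemma}

\begin{proof}
For $f$ in the operator domain, the magnetic Agmon identity gives
\[
 \operatorname{Re}\ip{e^{2u/h}f}{(\HL+v-E)f}
 \ge\int\bigl(v-E-|\nabla u|^2\bigr)e^{2u/h}|f|^2 .
\]
Since $E=-1+O(h)$, splitting the integral into $\{u>0\}$ and $\{u=0\}$ yields
\[
 \norm{e^{u/h}f}\le C\norm f+C\norm{e^{u/h}(\HL+v-E)f}.
\]
The same holds for $(v^\circ,E^\circ)$, because $v^\circ\ge v$. Thus
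$\norm{e^{u/h}\phi^\circ}\le C$. Now take $f=\zeta$, which satisfies
$(\HL+v-E)\zeta=-W\phi^\circ+(E-E^\circ)\phi^\circ$, and use \eqref{eq:zeta}.
\end{proof}

The next lemma retains the cancellation due to the axial symmetry of the core.
Absolute values in the magnetic kernel would lose it.

\begin{lemma}[Propagation of the core source]\label{lem:coresource}
Let $G=(\HL-E)^{-1}$ and $F^\circ=v^\circ\phi^\circ$. Then
$-GF^\circ=(1+o(1))\phi^\circ$, locally uniformly on $\R^3$.
\end{lemma}

\begin{proof}
We have $-GF^\circ=\int_0^\infty e^{sE}e^{-s\HL}|F^\circ|\dd s$, and
$\phi^\circ$ is the same integral with $E^\circ$ in place of $E$. By
\eqref{eq:axial}, $0\le e^{-s\HL}|F^\circ|\le\norm{F^\circ}_\infty$. On
$s\le h^{-2}$ we have $e^{s(E-E^\circ)}=1+o(1)$, by \eqref{eq:zeta}. The rest
of either integral is $O(e^{-1/(3h^2)})$, which is negligible by \eqref{eq:LD}.
\end{proof}

\section{Parity reduction and the exact hopping formula}\label{sec:parity}

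In this section we express $S$ and $\rho$ through the source $F=v\phi$. The
argument follows \cite{FSW-absence,BFGHSW}, with Temple's inequality in place
of the Schur complement.

Let $v$ be either a fixed well or a member of the family of
Section~\ref{sec:source}. Let $(E,\phi)$ be the ground pair of $\HL+v$, with
$\norm\phi=1+o(1)$, and let $G=(\HL-E)^{-1}$. Assume
$\supp v\subset\{|x|\le R\}$, and let $d$ range over a compact subset of
$\{|d|\ge R+1\}$. For sources supported in this ball, define
\begin{equation}\label{eq:B}
 \cB(f_1,f_2)=\ip{f_1^L}{Gf_2^R}
 =\iint\overline{f_1(x)}\,K(2d-x-y)\,e^{i\Phi_d(x,y)/h}f_2(y)\dd x\dd y .
\end{equation}
The second expression follows from \eqref{eq:LR} by evaluating the kernel of
$G$ at the points $x-d$ and $d-y$. The operator $G$ commutes with $\mathsf I$
and with magnetic translations. Hence $\cB$ is Hermitian, and
\begin{equation}\label{eq:Bbound}
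 |\cB(f_1,f_2)|\le\int|(Gf_1)(2d-y)|\,|f_2(y)|\dd y .
\end{equation}

\begin{proposition}[Parity reduction]\label{prop:parity}
Put $H=h^2H_{v,d}(1/h)$ and $J_{\min}=\min_{x,y\in\supp v}J(2d-x-y)$. There is
$c_0>0$ such that the following hold uniformly as $h\to0$.
\begin{enumerate}
\item The spectrum of $H$ below $E+c_0h$ consists of exactly two eigenvalues,
counted with multiplicity, one in each parity sector. Both functions
$\phi^L\pm\phi^R$ have Rayleigh quotient $E+o(h)$.
\item With a remainder $|\mathcal R|\preceq e^{-2J_{\min}/h}$,
\[
 h^2\rho=-(1+o(1))\,\cB(F,F),\qquad h^2S=(2+o(1))\,\cB(F,F)+\mathcal R .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may normalize $\phi$. The eigenvalue equation reads $\phi=-GF$, so
\[
 h^2\rho=\ip{F^L}{\phi^R}=-\cB(F,F).
\]
By the same equation and Lemma~\ref{lem:J}(i), the $L^2$ norm $\epsilon$ of
$\phi^L$ on the support of the right well satisfies
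$\epsilon\preceq e^{-J_{\min}/h}$. Since $(H-E)\phi^L=v(\cdot-d)\phi^L$,
\[
 \norm{(H-E)\phi^L}\le\epsilon,\qquad
 \left|\ip{\phi^L}{(H-E)\phi^L}\right|\le\epsilon^2,\qquad
 \ip{\phi^L}{(H-E)\phi^R}=h^2\rho .
\]
The overlap $s=\ip{\phi^L}{\phi^R}$ is real. It is $o(1)$, because
$\int(1+v)|\phi|^2=O(h)$. Thus the normalized functions $\psi_\pm$ proportional
to $\phi^L\pm\phi^R$ have Rayleigh quotients
\[
 a_\pm=E\pm\frac{h^2\rho}{1\pm s}+O(\epsilon^2)=E+O(\epsilon),
 \qquad\text{and}\qquad \norm{(H-a_\pm)\psi_\pm}=O(\epsilon).
\]

Choose smooth functions $\chi_L,\chi_R$ of $x\cdot d/|d|$, with uniformly
bounded gradients and $\chi_L^2+\chi_R^2=1$, each vanishing on the opposite
well. The IMS formula and the one-well gap give
\[
 \ip f{Hf}\ge\bigl(E+(\mu_1-\mu_0)h-o(h)\bigr)\norm f^2
 \qquad\text{for } f\perp\chi_L\phi^L,\ \chi_R\phi^R .
\]
With the trial functions $\psi_\pm$, this proves (i) for
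$c_0=(\mu_1-\mu_0)/2$. Temple's inequality \cite[Theorem XIII.5]{RS} now places
the bottom of each parity sector between
\[
 a_\pm-\frac{\norm{(H-a_\pm)\psi_\pm}^2}{E+c_0h-a_\pm}
 \qquad\text{and}\qquad a_\pm .
\]
Hence $h^2S=-2h^2\rho/(1-s^2)+O(\epsilon^2/h)$, which proves (ii).
\end{proof}

\section{Selection and evaluation of the cross channels}\label{sec:cross}

In this section we return to the core of Section~\ref{sec:construction}, fix a
generation $n$, and prove the cosine formula. We use the variable
$t=\Lambda/\lambda=\Lambda h$, in terms of which the sophon at $p$ has
amplitude $e^{-t\alpha_p/h}$. For $p,q\in\cP_n$ and $0\le t\le1$, put
\[
 \theta_p=g(p)-u(p)+t\alpha_p ,
\]
\begin{equation}\label{eq:Apq}
 \cA_{pq}(t,d)=g(p)+g(q)+t(\alpha_p+\alpha_q)+J(2d-p-q)
 =\theta_p+j(p,q)+\theta_q+u(q),
\end{equation}
and $\cA_*=\min_{p,q}\cA_{pq}$. We call a pair \emph{minimal} if it attains
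$\cA_*$. Note that $\theta_p=\gamma_l+t\alpha_p$ on $C_l$, so the values of
$\theta_p$ on one ring differ by less than $c$.

\subsection{A cross pair must lead}

\begin{lemma}[Selection of a cross pair]\label{lem:select}
For every $d\in\cD_n$ there are $t\in(0,1)$ and $p,q\in\cP_n$ with $q\ne\pm p$
such that $(p,q)$ and $(q,p)$ are the only minimal pairs.
\end{lemma}

\begin{proof}
At $t=1$, minimal pairs consist of inner points, by the choice of $\beta$. At
$t=0$ they consist of outer points. Indeed, by \eqref{eq:gap2}, \eqref{eq:net}
and $\gamma_{\rm out}<\gamma_{\rm in}$, replacing an inner point by a suitable
outer point lowers \eqref{eq:Apq}.

Let $T_p$ be the closed set of $t\in[0,1]$ for which $(p,p)$ is minimal. By
Lemma~\ref{lem:J}(iv), applied to $2d-2p$ and $2d-2q$,
\[
 \cA_{pq}<\tfrac12(\cA_{pp}+\cA_{qq})\qquad(p\ne q).
\]
So the finitely many sets $T_p$ are pairwise disjoint. None contains both $0$
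and $1$. Since $[0,1]$ is connected, they do not cover it, and there is an open
interval on which no diagonal pair is minimal.

Each $\cA_{pq}$ is affine in $t$. Choose $t$ in that interval so that no two of
these functions with different slopes agree at $t$. All minimal pairs then have
the same value of $\alpha_p+\alpha_q$. By rational independence they agree up
to the order and the signs of their points.

Finally, every point $p$ of a minimal pair satisfies $p\cdot d>0$. Otherwise,
by \eqref{eq:gap3} and \eqref{eq:net}, another point of $\cP_n$ on the same
ring would lower $j(p,q)$ by at least $3c$ and raise $\theta_p$ by less than
$c$. This fixes the signs and excludes $q=-p$.
\end{proof}

\subsection{The ledger and the cosine formula}

\begin{proposition}[Cosine formula]\label{prop:cosine}
Let $W_0$ be smooth, even and supported in $N_{\rm old}$, with
$-\frac18\le W_0\le0$, and put $v=v^\circ+W_0+W_{n,\Lambda}$. Let
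$d_0\in\cD_n$ with $2d_0'\notin\cL_n$. Then there are a compact interval
$I\subset(0,1)$ of positive length, a compact neighborhood $\mathcal V$ of
$d_0$ in $\cD_n$, and $p_*,q_*\in\cP_n$, all independent of $\Lambda$, with the
following properties. The phase $\Phi_d(p_*,q_*)$ does not vanish for
$d\in\mathcal V$. As $\Lambda\to\infty$,
\[
 \rho=-\mathfrak a\,[\cos(\lambda\Phi_d(p_*,q_*))+o(1)],\qquad
 S=2\mathfrak a\,[\cos(\lambda\Phi_d(p_*,q_*))+o(1)],
\]
uniformly for $\Lambda/\lambda\in I$ and $d\in\mathcal V$, where
$\mathfrak a=e^{-\lambda(\cA_*+o(1))}>0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:select} at $d_0$ provides a value $t_0$ and a pair $p_*,q_*$. By
continuity and \eqref{eq:flux}, there is a compact neighborhood
$I\times\mathcal V$ of $(t_0,d_0)$ on which this remains the only minimal pair,
up to order, and on which its phase does not vanish. There $h$ is comparable to
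$1/\Lambda$, and $W=W_0+W_{n,\Lambda}$ is admissible for large $\Lambda$. All
estimates below are uniform on $I\times\mathcal V$ and in $y\in Q$.

Split the source as
\[
 F=F^\circ+\sum_{p\in\cP_n}F_p+F^{\rm err},\qquad F_p=w_p\phi^\circ,
\]
\[
 F^{\rm err}=\bigl[W_0\phi^\circ+(v^\circ+W_0)\zeta\bigr]
 +\sum_{p\in\cP_n}w_p\zeta .
\]

\emph{Step 1: the incoming terms.} Each $F_p$ is nonpositive and $K$ is
positive. On $\supp w_p\times\supp w_q$ the phase $\Phi_d/h$ varies by
$O(\Lambda^{-2}/h)=o(1)$. Therefore
\[
 \cB(F_p,F_q)=M_{pq}\left(e^{i\Phi_d(p,q)/h}+o(1)\right),\qquad
 M_{pq}=\iint|F_p(x)|K(2d-x-y)|F_q(y)|\dd x\dd y .
\]
The volumes of the sophons are powers of $\Lambda$. So \eqref{eq:LD} and
Lemma~\ref{lem:J}(i) give $M_{pq}=e^{-(\cA_{pq}+o(1))/h}$. With
$M=M_{p_*q_*}$, it follows that
\begin{equation}\label{eq:mainterm}
 \sum_{p,q}\cB(F_p,F_q)=2M\,[\cos(\Phi_d(p_*,q_*)/h)+o(1)].
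\end{equation}
It remains to show that all other terms are exponentially smaller than
$e^{-\cA_*/h}$.

\emph{Step 2: the size of the response.} Let $\theta_*=\min_p\theta_p$, so that
$\gamma<\theta_*\le\gamma_{\rm in}+c$. By \eqref{eq:LD} and \eqref{eq:gap0},
\[
 \norm{e^{u/h}F_p}\preceq e^{-\theta_p/h},\qquad
 \norm{e^{u/h}W_0\phi^\circ}\preceq e^{-\theta_*/h}.
\]
The core vanishes on $\{u>0\}$, so there
$1+v-|\nabla u|^2\ge1-\frac14-\frac9{16}>0$. Lemma~\ref{lem:weighted} gives
\begin{equation}\label{eq:response}
 \norm{e^{u/h}\zeta}\preceq e^{-\theta_*/h},\qquad\text{and hence}\qquad
 \norm{F-F^\circ}\preceq e^{-\gamma/h}.
\end{equation}

\emph{Step 3: older sophons and scattered terms.} For $f$ supported in $Q$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Kf}
 \cK f(y):=\int|f(x)|K(2d-x-y)\dd x
 \preceq\norm{e^{u/h}f}\exp\Bigl(-\frac1h\min_{x\in\supp f}j(x,y)\Bigr).
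\end{equation}
Put $\omega(y)=\min_p[\theta_p+j(p,y)]$. Then
$\cK F_p(y)\preceq e^{-\omega(y)/h}$ for every $p$. We claim that
\begin{equation}\label{eq:claim}
 \cK F^{\rm err}(y)\preceq e^{-(\omega(y)+c')/h},\qquad
 c'=(\min I)\min_p\alpha_p\in(0,c).
\end{equation}
Let $C_l$ be a ring on which $\theta_*$ is attained. By \eqref{eq:net} and
\eqref{eq:gap2},
\begin{equation}\label{eq:omega}
 \omega(y)\le\theta_*+m_l(y)+2c\le\theta_*+m_{\rm in}(y)+2c .
\end{equation}
The bracket in $F^{\rm err}$ is supported in $\Sigma\cup N_{\rm old}$. By
Step 2 and \eqref{eq:gap1}, its decay exponent in \eqref{eq:Kf} is at least
$\theta_*+m_{\rm in}(y)+4c\ge\omega(y)+2c$. The decay exponent of $w_p\zeta$ is
at least
\[
 \theta_*+t\alpha_p+j(p,y).
\]
If $p$ is inner and $l=\mathrm{out}$, this is at least
$\theta_*+m_{\rm out}(y)+4c\ge\omega(y)+2c$, by \eqref{eq:gap2} and
\eqref{eq:omega}. In all other cases $\gamma_l\ge g(p)-u(p)$. Since
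$\theta_*\ge\gamma_l+c'$, the exponent is then at least
$\theta_p+j(p,y)+c'\ge\omega(y)+c'$. This proves \eqref{eq:claim}.

By Lemma~\ref{lem:J}(i),
$e^{-\omega(y)/h}\preceq\sum_pe^{-(\theta_p+u(p))/h}K(2d-p-y)$. So if $f$ is
$F^{\rm err}$ or one of the $F_q$,
\[
 |\cB(F^{\rm err},f)|\le\int\cK F^{\rm err}(y)\,|f(y)|\dd y
 \preceq e^{-c'/h}\sum_pe^{-(\theta_p+u(p))/h}\,\cK f(p)
 \preceq e^{-(\cA_*+c')/h}.
\]
The last step uses $\cK f(p)\preceq e^{-\omega(p)/h}$ and \eqref{eq:Apq}.

\emph{Step 4: the core and the spectral remainder.} Start from a pair on
$C_{\rm in}$ attaining $\cA_{\rm in}$, and apply \eqref{eq:net} to each point
in turn. This gives
\begin{equation}\label{eq:Astar}
 \cA_*\le\cA_{\rm in}+4c\le\cA_{\rm in}+\eta-c .
\end{equation}
By \eqref{eq:Bbound} and Lemma~\ref{lem:coresource},
$|\cB(F^\circ,f)|\preceq\int e^{-g(2d-y)/h}|f(y)|\dd y$. For $f=F^\circ$ use
$|F^\circ|\preceq e^{-g/h}$, and for $f=F-F^\circ$ use \eqref{eq:response}. In
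both cases Proposition~\ref{prop:geometry}(iii) and \eqref{eq:Astar} give
\[
 |\cB(F^\circ,f)|\preceq e^{-(\cA_*+c)/h}.
\]
By Proposition~\ref{prop:geometry}(iv), the remainder $\mathcal R$ of
Proposition~\ref{prop:parity} obeys the same bound.

Thus $\cB(F,F)$ equals the right side of \eqref{eq:mainterm}, and
$\mathcal R=o(M)$. Proposition~\ref{prop:parity}(ii) completes the proof, with
$\mathfrak a=2\lambda^2M$.
\end{proof}

\section{Sign changes and completion of the main theorem}
\label{sec:completion}

It remains to choose the parameters $\Lambda_n$ in \eqref{eq:v} and to pass
from sign changes to zeros.

\begin{lemma}[Continuity and stability]\label{lem:continuity}
There are $\lambda_0$ and $C$ such that, for $v=v^\circ+W$ with $W$ admissible
and for all $d$, the functions $S$ and $\rho$ are continuous on
$[\lambda_0,\infty)$. Replacing $W$ by another admissible $\widetilde W$
changes each of them by at most $C\lambda^3\|W-\widetilde W\|_\infty$.
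\end{lemma}

\begin{proof}
The dilation $x\mapsto x/\sqrt\lambda$ preserves parity. It transforms
\eqref{eq:one} and \eqref{eq:two} into $\lambda$ times the sum of the fixed
operator $(P-A)^2$ and a potential that is continuous in $\lambda$ in the
supremum norm. Hence $S$ is continuous, and so is the dilated projection onto
the isolated simple one-well ground state. Dilations and magnetic translations
are strongly continuous, so $\rho$ is continuous as well.

The bound for $S$ follows from the min--max principle. By the uniform gap in
Lemma~\ref{lem:core}, the one-well ground projection changes in norm by at most
$C\lambda\|W-\widetilde W\|_\infty$. Together with \eqref{eq:Srho}, this gives
the bound for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Group the generations in threes. For $n\in\{3m-2,3m-1,3m\}$, let $\cD_n^*$ be
the set of $d\in\cD_m$ for which $\operatorname{dist}(2d',\cL_n)$ is maximal
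among these three values of $n$. These three compact sets cover $\cD_m$. Also
$\cD_n^*\subset\cD_n$, and $2d'\notin\cL_n$ on $\cD_n^*$ by \eqref{eq:triple}.
Every $d$ with $|d|\ge L_0$ lies in infinitely many $\cD_n^*$.

We choose $\Lambda_n\ge\max\{n,\lambda_0\}$ and $\varepsilon_n>0$ inductively.
Write $W_n=W_{n,\Lambda_n}$. We require that
$\supp W_n\subset N_{2n-1}\cup N_{2n}$, that
\begin{equation}\label{eq:small}
 \norm{W_n}_{C^n}\le4^{-n-1},\qquad
 \norm{W_n}_\infty\le2^{-n}\varepsilon_k\quad(k<n),
\end{equation}
and that the following holds.
\begin{quote}
$(*_n)$ If $W$ is admissible and $\norm{W-W_1-\dots-W_n}_\infty\le\varepsilon_n$,
then for every $d\in\cD_n^*$ there are $\lambda_+,\lambda_-\ge\Lambda_n$ such
that the well $v^\circ+W$ has $\pm S(\lambda_\pm)>0$ and
$\mp\rho(\lambda_\pm)>0$.
\end{quote}

Suppose the earlier choices have been made. Apply
Proposition~\ref{prop:cosine} with $W_0=W_1+\dots+W_{n-1}$, and cover $\cD_n^*$
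by finitely many of the neighborhoods $\mathcal V$. On each of them the phase
$\Phi_d(p_*,q_*)$ is bounded away from zero, and the interval
$\{\lambda:\Lambda/\lambda\in I\}$ has length proportional to $\Lambda$. Take
$\Lambda_n$ so large that the cosine takes both values $\pm1$ on this interval
for all $d\in\mathcal V$, that the errors $o(1)$ are below $\frac12$, and that
the support condition and \eqref{eq:small} hold.

At the points $\lambda_\pm$ where the cosine equals $\pm1$, both $S$ and $\rho$
have the required signs and modulus at least $\mathfrak a/2$. With $\Lambda_n$
now fixed, $\lambda_\pm$ is bounded above and $\mathfrak a$ is bounded below by
a positive constant, uniformly in $d\in\cD_n^*$. Lemma~\ref{lem:continuity}
therefore gives $(*_n)$ for some $\varepsilon_n>0$.

By \eqref{eq:small}, $W=\sum_nW_n$ converges with all derivatives, is
admissible, and satisfies the hypothesis of every $(*_n)$. Hence
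$v=v^\circ+W$ is a well. Fix any $d$ with $|d|\ge L_0$. Since $d\in\cD_n^*$ for
infinitely many $n$, both $S$ and $\rho$ take both signs at arbitrarily large
couplings. By continuity both have arbitrarily large zeros, which proves (ii).
By Proposition~\ref{prop:parity}(i), for large $\lambda$ the two lowest
eigenvalues are $E_{\rm even}$ and $E_{\rm odd}$, each is simple in its sector,
and the rest of the spectrum lies strictly above them. The zeros of $S$
therefore give (i), and its sign changes give (iii).
\end{proof}

\appendix
\section{Obstructions along the field}\label{app:nogo}

Here $d=(0,0,L)$, so the magnetic translations in \eqref{eq:LR} are ordinary
translations.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}(i)]
The reflection $\mathsf R:x_3\mapsto-x_3$ commutes with \eqref{eq:one} and
\eqref{eq:two}. Since the one-well ground state is simple, it is an
eigenfunction of both $\mathsf R$ and $\mathsf I$. Hence
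$\mathsf R\phi^L=\pm\phi^R$, and one of the functions $\phi^L\pm\phi^R$ is odd
under $\mathsf R$. By Proposition~\ref{prop:parity}(i), one of the two low
eigenfunctions can be taken odd under $\mathsf R$; call it $\psi$.

If the two lowest eigenvalues coincide, $\psi$ is a ground state. It vanishes
on $\{x_3=0\}$, so $\psi\mathbf 1_{\{x_3>0\}}$ lies in the form domain and has
the same Rayleigh quotient. It is thus a nonzero eigenfunction that vanishes on
a half-space. This contradicts unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}(ii)]
Write $v^\circ(x)=V(|x|)$, and put
\[
 g_0(x)=\int_0^{|x|}\sqrt{1+V}\dd s,\qquad
 \nu=\int_0^\infty\bigl(1-\sqrt{1+V}\bigr)\dd s .
\]
Then $g\ge g_0\ge x_3-\nu$, and $g=g_0$ on the axis. Off the axis $g>g_0$,
because every path to $x$ has length at least $r(x)/2$ in $\{r\ge r(x)/2\}$,
where the term $b^2r^2/4$ in $U$ is bounded below. Choose $c>0$ with
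$g\ge g_0+3c$ on $N$.

Let $R$ be the radius of a ball about $0$ containing $N\cup\supp v^\circ$.
Choose $\vartheta\in(0,1)$ with $(1-\vartheta)R\le c$, and use the weight
$u=\vartheta\min\{(g_0-c)_+,R\}$. On that ball,
$x_3-\nu-2c\le u\le g_0$. On $\{u>0\}$ the function $1+v^\circ$ has a positive
lower bound, and
\[
 1+v-|\nabla u|^2\ge(1-\vartheta^2)(1+v^\circ)-\varepsilon_0 .
\]
So Lemma~\ref{lem:weighted} applies if $\varepsilon_0$ is small, and gives
$\norm{e^{u/h}(F-F^\circ)}\preceq e^{-3c/h}$. Consequently
\[
 \int e^{x_3/h}|F-F^\circ|\preceq e^{(\nu-c)/h},\qquad
 \int e^{x_3/h}|F^\circ|\preceq e^{\nu/h}.
\]
Since $J(2d-x-y)\ge2L-x_3-y_3$, formula \eqref{eq:B} yields
\begin{equation}\label{eq:nogoerror}
 |\cB(F,F)-\cB(F^\circ,F^\circ)|\preceq e^{-(2L-2\nu+c)/h}.
\end{equation}
Moreover $J_{\min}\ge2L-2R$, so for large $L$ the remainder $\mathcal R$ of
Proposition~\ref{prop:parity} satisfies the same bound.

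On the other hand, by Lemma~\ref{lem:coresource},
\[
 \cB(F^\circ,F^\circ)
 =(1+o(1))\int|v^\circ(y)|\,\phi^\circ(y)\,\phi^\circ(2d-y)\dd y .
\]
At the highest point $y$ of $\supp v^\circ$ we have $g(y)+g(2d-y)=2L-2\nu$. By
\eqref{eq:LD}, the integral is therefore at least $e^{-(2L-2\nu+o(1))/h}$. This
positive term dominates \eqref{eq:nogoerror} and $\mathcal R$, so $S>0$ for
small $h$.
\end{proof}

\end{document}
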